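\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bal}{\operatorname{Bal}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Power-law equilibrium on a ball, a shell or a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimizer of the interaction energy with kernel $|x|^a/a-|x|^b/b$ in $\R^d$, $d\geq1$, for $2\leq a\leq4$ and $-d<b<2$. We prove that its support is always a ball, a spherical shell or a sphere. For $a=4$ we locate the three phases exactly, which proves an annulus conjecture stated by Damelin and Shu. We also classify the supports when the attraction comes from an external field $|x|^a/a$, $a>2$, and $2-d<b<\min(2,4-d)$. The main tool is a monotone quotient, resembling the one that drives iterated balayage on a segment. Signed equilibrium measures then give the behavior of the density at the edges of the support.
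\end{abstract}

\section{Introduction}
The power-law aggregation problem asks for the probability measures $\mu$ on $\R^d$ that minimize
\begin{equation}\label{A}
I(\mu)=\iint W(x-y)\,d\mu(x)d\mu(y),\qquad W(x)=\frac{|x|^a}{a}-\frac{|x|^b}{b},
\end{equation}
where $|x|^0/0$ stands for $\log|x|$. When $2\leq a\leq4$ and $-d<b<2$, the minimizer is unique up to translation, and it is radial \cite{CCP,Lop,CS}. We refer to this as \emph{Problem A}. In the companion \emph{Problem B}, the attraction is an external field and one minimizes
\begin{equation}\label{B}
-\iint\frac{|x-y|^b}{b}\,d\mu(x)d\mu(y)+2\int\frac{|x|^a}{a}\,d\mu(x),\qquad a>2.
\end{equation}
By a \emph{shell} we mean a set $\{r_0\leq|x|\leq r_1\}$ with $0<r_0<r_1$. For $d=1$ this is a pair of intervals.

The difficult range of the repulsion is
\begin{equation}\label{range}
2-d<b<\min(2,4-d).
\end{equation}
In this range we use the parameters
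$$
s=2-b,\qquad \alpha=d-s=b+d-2.
$$
Then $\max(0,d-2)<s<d$, and the Laplacian of the repulsive part of the potential is a multiple of the Riesz potential $U^\mu(x)=\int|x-y|^{-s}d\mu(y)$.

Both ends of the phase diagram of Problem A are understood. For $b\leq2-d$ the support is a ball \cite{Shu}. For $d\geq2$, Frank and Matzke \cite{FM}, following the stability analysis in \cite{BCLR}, showed that it is a sphere exactly when
\begin{equation}\label{bstar}
b\geq b_*(a):=3-d+\frac{d-1}{a+d-3}.
\end{equation}
For $d=1$ we set $b_*(a)=2$. Between these two regimes, Carrillo and Shu \cite{CS} obtained a ball when $\Delta^2W<0$, that is, when $a=2$, or $d=1$ and $a\leq3$. Using the explicit solutions of \cite{CH}, they also obtained a ball when $a=4$ and
\begin{equation}\label{bbar}
b\leq\bar b:=\frac{2+2d-d^2}{d+1}.
\end{equation}
Damelin and Shu \cite[Section 1.1]{DS} asked how the support passes from a ball to a sphere, and stated the \emph{annulus conjecture}: for $a=4$ and $\bar b<b<b_*(4)$ the support is a shell. Numerical evidence in dimension one can be found in \cite{GCO}. For Problem B, the spherical supports were characterized in \cite{CMSVW}, and a shell was obtained in \cite{DS} for $d=1$, $a=4$. The paper \cite{DS} also announces a perturbative result of Carrillo, Huang, Saff and Shu for Problem B, valid close to the sphere threshold.

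Our purpose is to settle the shape of the support without any perturbative assumption. We prove that in Problem A the support is always a ball, a shell or a sphere, and that the annulus conjecture holds in every dimension (Theorem \ref{main}). In Problem B, under (\ref{range}), the support is a shell whenever it is not a sphere (Theorem \ref{thmB}). One point remains open. For $2<a<4$ we do not prove that the passage from ball to shell occurs at a single value of $b$.

Our method has a parallel in the work of Dragnev, Orive, Saff and Wielonsky \cite{DOSW}, who adapted the iterated balayage of \cite{KD} to Riesz kernels. They show that a charge lying on one side of a conductor induces a density whose quotient by a reference density is monotone. The signed equilibrium measures then change sign only once, and the support cannot break up. Their lemma on swept densities is one-dimensional, see \cite[Remark 6.3]{DOSW}, and so is its use in \cite{DS}. We form the quotient with fields instead of densities. Inside a gap of the support, every charged sphere lies on one side of the observer, and we show by superposition that the quotient of the derivatives of two suitable potentials is monotone there. This works in all dimensions and makes the iteration unnecessary. Signed equilibrium measures and balayage are then used as in \cite{DOSW} to control the density and to find the threshold. We also borrow the study of $\Delta(W*\mu)$ in a gap from \cite{CS,DS}, and the hypergeometric calculus in the variable $|x|^2$ from \cite{FM,CMSVW}.

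Section \ref{prelim} collects known results and a lemma on sign changes. Problem B, where the quotient is simplest, is treated in Section \ref{secB}, and Problem A in Section \ref{secA}. Section \ref{secD} describes the density. In Section \ref{secC} we prove the annulus conjecture and assemble the phase diagram. Table \ref{tab} shows where each case is treated.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Case, under (\ref{range}) & Support & Section\\
\hline
Problem B & shell or sphere & \ref{secB}\\
Problem A, $a+b+d\leq6$ & ball & \ref{weak}\\
Problem A, $a+b+d>6$ & ball, shell or sphere & \ref{strong} and \ref{secC}\\
\hline
\end{tabular}
\caption{Location of the main cases}\label{tab}
\end{table}

\section{Preliminaries}\label{prelim}
We denote the minimizer by $\mu$, centered at the origin. To treat both problems together, let $\lambda=\mu$ in Problem A and $\lambda=\delta_0$ in Problem B, and put
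$$
V=\frac{|\cdot|^a}{a}*\lambda-\frac{|\cdot|^b}{b}*\mu .
$$
We will use the following known facts.

\begin{theorem}\label{known}
(i) In Problem A, and in Problem B under (\ref{range}), the minimizer exists, is unique (up to translation in Problem A), is radial and has compact support. There is a constant $V_0$ such that $V\leq V_0$ $\mu$-a.e.\ and $V\geq V_0$ Lebesgue-a.e. In Problem A, $V_0=I(\mu)$.

(ii) In Problem A, the support is a ball if $b\leq2-d$, and also if $a=4$ and $2-d<b\leq\bar b$. For $d\geq2$ it is a sphere if and only if $b\geq b_*(a)$.

(iii) In Problem B, with $d\geq2$ and $3-d<b<4-d$, the support is a sphere if and only if
$$
a\geq a_*(b):=2+\frac{(2-b)(4-b-d)}{2(b+d-3)}.
$$

(iv) For $d=1$, $b=2$ and $3<a\leq4$, the only minimizer of (\ref{A}), up to translation, is $(\delta_{-1/2}+\delta_{1/2})/2$.
\end{theorem}

For (i), see \cite[Proposition 2.1]{Shu} and \cite[Section 1.1]{CMSVW}. Problem B with $d=1$ is \cite[Proposition 1.1]{DS}, stated for $a=4$ with a proof that applies to any $a>2$. For (ii), see \cite[Proposition 2.1]{Shu}, \cite[Theorem 5.1]{CS}, and \cite[Theorem 1]{FM} with the remarks following it. Item (iii) is part of \cite[Theorem 1.2]{CMSVW}, and (iv) is in \cite{DLM}.

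Until the end of Section \ref{secD} we assume (\ref{range}). We set
$$
m=d/2,\qquad \kappa=\alpha/2\in(0,1),\qquad p=a-2,
$$
so that $s/2=m-\kappa>0$. The letter $c$ denotes positive constants that may change from line to line. Radial functions are written as functions of $t=|x|^2$, and a prime denotes $d/dt$. Thus
$$
\Delta=4t\,\partial_t^2+4m\,\partial_t=4t^{1-m}\partial_t\,t^m\partial_t .
$$
The image of a radial measure $\nu$ under $x\mapsto|x|^2$ is denoted by $\tilde\nu$, and $S=\supp\tilde\mu$.

Let $k_\gamma(t,v)$ be the mean of $|x-y|^\gamma$ over the sphere $|y|^2=v$, where $|x|^2=t$. It is symmetric and homogeneous of degree $\gamma/2$. With $F={}_2F_1$, one has
\begin{equation}\label{hyp}
k_\gamma(t,v)=t^{\gamma/2}F\Big(-\frac\gamma2,\,1-m-\frac\gamma2;\,m;\,\frac vt\Big),\qquad 0\leq v<t.
\end{equation}
See \cite[Section 3]{FM}; for $d=1$ this is the binomial series.

\begin{lemma}\label{convex}
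On each of the intervals $0<t<v$ and $t>v$, the function $k_{-s}(t,v)$ is strictly convex in $t$, and $t^{-p/2}k_{-s}(t,v)$ is strictly convex in $\log t$.
\end{lemma}
\begin{proof}
For $\gamma=-s$ the series in (\ref{hyp}) is $F(m-\kappa,1-\kappa;m;\cdot)$, whose coefficients are positive. Hence $k_{-s}(t,v)$ is a positive combination of $1,t,t^2,\dots$ for $t<v$, and of $t^{-s/2},t^{-s/2-1},\dots$ for $t>v$. Both claims follow term by term.
\end{proof}

Since $b>2-d$, we have, in the sense of distributions,
\begin{equation}\label{defu}
\Delta V=\alpha u,\qquad u=P-U^\mu,\qquad P=\frac{a+d-2}{\alpha}\,|\cdot|^{p}*\lambda .
\end{equation}
The function $u$ is locally integrable, and smooth off the support of $\mu$ (for $t>0$ in Problem B).

The function $V$ is continuous for $t>0$, because $b>1-d$. It also tends to $V(0)\in(-\infty,\infty]$ as $t\to0$, because its repulsive part is radial and superharmonic. Therefore $V\geq V_0$ everywhere, and the compact set
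$$
Z=\{t\geq0:\ V(t)=V_0\}
$$
contains $S$. We write $T_0=\min Z$ and $T_1=\max Z$. Integrating (\ref{defu}) over balls shows that $V\in C^1(0,\infty)$ and
\begin{equation}\label{flux}
4t^mV'(t)=\alpha N(t),\qquad N(t)=\int_0^tu(v)v^{m-1}dv.
\end{equation}
In particular $N=0$ on $Z$, and $u=0$ a.e.\ on any interval contained in $Z$.

\begin{lemma}\label{signs}
(i) If $t_1<t_2$ belong to $Z$ and $(t_1,t_2)$ does not meet $Z$, then $u$ takes a positive, a negative and a positive value, in this order, in $(t_1,t_2)$.

(ii) If $T_0>0$, then on $(0,T_0)$ the function $u$ takes a negative value, and it takes positive values arbitrarily close to $T_0$.

(iii) One has $T_1>0$, and $u(t)\geq c(t-T_1)$ for $t>T_1$ close to $T_1$.

(iv) If $\alpha\leq1$, then $Z$ is not a single point.
\end{lemma}
\begin{proof}
(i) Since $V>V_0$ in $(t_1,t_2)$, there are $t_1<\tau_1<\tau_2<t_2$ with $N(\tau_1)>0>N(\tau_2)$. As $N(t_1)=N(t_2)=0$, the claim follows from (\ref{flux}).

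(ii) Similarly, $N$ is negative at points arbitrarily close to $T_0$ on the left, while $N(0)=N(T_0)=0$.

(iii) For $t>T_1$ we have $P'\geq0$, because $|x-y|$ increases along the ray through $x$ when $|x|>|y|$. By (\ref{hyp}), $(U^\mu)'\leq-(s/2)t^{-s/2-1}$. So $u$ increases, with $u'\geq c$ near $T_1$. If $u(T_1+)<0$, then $N<0$ and $V<V_0$ just to the right of $T_1$, which is impossible. Hence $u(T_1+)\geq0$. This gives the estimate and also excludes $\mu=\delta_0$.

(iv) If $Z=\{T_1\}$, then $U^\mu(t)=k_{-s}(t,T_1)$. For $2\kappa\leq1$ the series $F(m-\kappa,1-\kappa;m;1)$ diverges. Thus $u(T_1+)=-\infty$, contradicting (iii).
\end{proof}

\section{The case of an external field}\label{secB}
In Problem B the function $P$ is a multiple of $t^{p/2}$ with $p>0$, and the relevant quotient is $U^\mu/P$.

\begin{theorem}\label{thmB}
Assume (\ref{range}) and $a>2$. The support of the minimizer of (\ref{B}) is a sphere if $b>3-d$ and $a\geq a_*(b)$. In all other cases it is a shell.
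\end{theorem}
\begin{proof}
Let $J\subset(0,\infty)$ be an open interval disjoint from $S$. By Lemma \ref{convex} and superposition,
\begin{equation}\label{concB}
u/P=1-U^\mu/P\quad\text{is a strictly concave function of }\log t\text{ on }J.
\end{equation}
This excludes the sign pattern of Lemma \ref{signs}(i), so $Z=[T_0,T_1]$. If $T_0<T_1$, then $u=0$ a.e.\ on $Z$, and (\ref{concB}) shows that no such $J$ is contained in $Z$. Hence $S=Z$ in all cases.

If $T_0=0$, then $U^\mu=P$ a.e.\ near the origin. This is impossible, since $P(0)=0$ while $U^\mu$ is bounded below there by a positive constant. Thus the support is a shell or a sphere. Lemma \ref{signs}(iv) excludes a sphere when $b\leq3-d$, in particular when $d=1$. Theorem \ref{known}(iii) decides the remaining cases.
\end{proof}

\section{The case of an attractive interaction}\label{secA}
We now turn to Problem A, where $P$ depends on the unknown measure. We write $f(\gamma)=\gamma(\gamma+d-2)$, so that $\Delta|x|^\gamma=f(\gamma)|x|^{\gamma-2}$ for $x\neq0$. Note that $f(-s)=s(2-\alpha)>0$.

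\subsection{The case $a+b+d\leq6$}\label{weak}
\begin{theorem}\label{thmball}
Assume (\ref{range}), $2\leq a\leq4$ and $a+b+d\leq6$. Then $S=Z=[0,T_1]$, so the support of $\mu$ is a ball.
\end{theorem}
\begin{proof}
We have $u=\psi(|\cdot|)*\mu$, where $\psi(r)=\alpha^{-1}(a+d-2)r^p-r^{-s}$. This function is negative on some interval $(0,r_0)$ and positive on $(r_0,\infty)$. Since
$$
f(-s)-f(p)=(a-b)(6-a-b-d)\geq0,
$$
we get, with $r=|x|>0$,
\begin{equation}\label{psi}
\Delta\psi(|x|)\leq f(-s)\,r^{-2}\psi(r)\leq f(-s)\,r_0^{-2}\psi(r).
\end{equation}
The last inequality is strict unless $r=r_0$. Hence $\Delta u\leq f(-s)r_0^{-2}u$ off $\supp\mu$. As a function on $\R^d$, $u$ therefore has no negative local minimum off $\supp\mu$. The situations in Lemma \ref{signs}(i) and (ii) would each produce one, so $Z=[0,T_1]$.

Suppose that a nonempty open subset of the ball misses $\supp\mu$. Then $u$ vanishes on it, and equality in (\ref{psi}) forces $|x-y|=r_0$ for all $x$ in this open set and all $y\in\supp\mu$. This is absurd, so $S=Z$.
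\end{proof}

\subsection{The case $a+b+d>6$}\label{strong}
By (\ref{range}), we now have $a>2$ and $a+d>4$. Thus $\Delta P$ is a positive multiple of $|\cdot|^{a-4}*\mu$, which is locally integrable. As in (\ref{flux}), it follows that
\begin{equation}\label{Pprime}
P\in C^1(0,\infty),\qquad P'>0.
\end{equation}
Our aim is to show that $(U^\mu)'/P'$ increases in every gap of $S$. We start with a form of Chebyshev's inequality, which is the classical rule for quotients of power series \cite{BK}. A related comparison of hypergeometric coefficients appears in \cite[Section 2]{FM}.

\begin{lemma}\label{cheb}
Let $(x_j)$ and $(y_j)$ be positive summable sequences with $y_j/x_j$ strictly increasing. Let $(\theta_j)$ be positive and strictly decreasing. Then
$$
\sum x_j\sum\theta_jy_j<\sum\theta_jx_j\sum y_j .
$$
\end{lemma}
\begin{proof}
The difference of the two sides is $\sum_{i<j}(\theta_i-\theta_j)(x_iy_j-x_jy_i)>0$.
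\end{proof}

Set
$$
g=\frac{4-a}{2}\in[0,m),\qquad h=\frac{4-b}{2}\in(m,m+1).
$$
For $e=g$ or $e=h$, put $\gamma=2-2e$, so that $\gamma=p$ or $\gamma=-s$ respectively, and $f(\gamma)>0$. For $v\neq1$ define
$$
D_e(v)=\frac{\Delta k_\gamma(1,v)}{f(\gamma)}=k_{-2e}(1,v),\qquad
E_e(v)=\frac{2d\,\partial_tk_\gamma(1,v)}{f(\gamma)},
$$
where the derivatives act on the first variable. Differentiating (\ref{hyp}) gives, for $0\leq z<1$ and $0<w<1$,
\begin{equation}\label{DE}
\begin{aligned}
D_e(z)&=H_e(z), & E_e(z)&=G_e(z),\\
D_e(1/w)&=w^eH_e(w),\qquad & E_e(1/w)&=w^e\bar H_e(w),
\end{aligned}
\end{equation}
with
\begin{gather*}
H_e=F(e,e+1-m;m;\cdot),\qquad \bar H_e=F(e,e+1-m;m+1;\cdot),\\
G_e=\frac{m}{m-e}\,F(e,e-m;m;\cdot).
\end{gather*}
Let $c_j(e)$ be the Taylor coefficients of $H_e$. Those of $\bar H_e$ are $c_j(e)\,m/(m+j)$. Since $h>m$, all $c_j(h)$ are positive and $G_h<0$. Consequently
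\begin{equation}\label{Eh}
E_h<D_h,\qquad\text{and}\qquad E_h<0\ \text{ on }[0,1).
\end{equation}

The next lemma compares a sphere inside the unit sphere with a sphere outside it. It is needed only when $a+d<6$.

\begin{lemma}\label{mixed}
Assume $\max(0,m-1)<g<m$. For $0\leq z<1<v$,
$$
D_g(z)E_h(v)\leq E_g(z)D_h(v)+D_h(z)E_g(v).
$$
\end{lemma}
\begin{proof}
Here $c_j(g)>0$, and $c_j(h)/c_j(g)$ is strictly increasing because $0<g<h$ and $0<g+1-m<h+1-m$. Put $w=1/v$. Lemma \ref{cheb}, applied with $\theta_j=m/(m+j)$ and then with $\theta_j=(w/z)^j$, gives
\begin{align}
H_g(w)\bar H_h(w)&\leq\bar H_g(w)H_h(w),\label{c1}\\
H_g(z)H_h(w)&\leq H_g(w)H_h(z)\qquad\text{if }z>w.\label{c2}
\end{align}
The functions $H_g$ and $\bar H_g$ increase. The function $G_g$ decreases, since $g>0$ and $-1<g-m<0$. By Gauss's formula,
$$
G_g(1)=\frac{\Gamma(m+1)\Gamma(2m-2g)}{\Gamma(m+1-g)\Gamma(2m-g)}=\bar H_g(1).
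$$
Hence $G_g(z)\geq\bar H_g(w)>0$ for all $z$ and $w$.

If $z\leq w$, then by (\ref{c1}),
$$
H_g(z)\bar H_h(w)\leq H_g(w)\bar H_h(w)\leq\bar H_g(w)H_h(w)\leq G_g(z)H_h(w).
$$
If $z>w$, then by (\ref{c2}) and (\ref{c1}),
$$
H_g(z)\bar H_h(w)\leq H_h(z)\,\frac{H_g(w)\bar H_h(w)}{H_h(w)}\leq H_h(z)\bar H_g(w).
$$
Multiply by $w^h$ and use $w^h\leq w^g$ and (\ref{DE}). In each case $D_g(z)E_h(v)$ is bounded by one of the two positive terms on the right of the claimed inequality.
\end{proof}

\begin{proposition}\label{quotient}
On every open interval $J\subset(0,\infty)$ disjoint from $S$, the quotient $(U^\mu)'/P'$ is strictly increasing.
\end{proposition}
\begin{proof}
The derivative of the quotient has the sign of $P'\Delta U^\mu-(U^\mu)'\Delta P$. We prove that this is positive for any nonzero radial measure with compact support. By homogeneity we may work at $t=1\notin S$. Writing $D_e[\mu]=\int D_e\,d\tilde\mu$ and $E_e[\mu]=\int E_e\,d\tilde\mu$, we must show that
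\begin{equation}\label{goal}
D_g[\mu]\,E_h[\mu]<E_g[\mu]\,D_h[\mu].
\end{equation}

Assume first that $g=0$ or $g\leq m-1$. Then $|x|^{-2g}$ is superharmonic, so $k_{-2g}(t,v)$ is nonincreasing in $t$. By the divergence theorem, $E_g(v)$ is the mean of $k_{-2g}(|x|^2,v)$ over the unit ball. Thus $0<D_g\leq E_g$, and (\ref{Eh}) gives (\ref{goal}).

Assume now that $\max(0,m-1)<g<m$. Split $\mu=\mu_i+\mu_o$ into its parts inside and outside the unit sphere. If $\mu_o\neq0$, put $M(q)=\int v^{-q}d\tilde\mu_o(v)$. This function is log-convex, so $M(h+j)/M(g+j)$ is nondecreasing in $j$. We apply Lemma \ref{cheb} with
$$
x_j=c_j(g)M(g+j),\qquad y_j=c_j(h)M(h+j),\qquad\theta_j=\frac m{m+j}.
$$
In view of (\ref{DE}), it yields $D_g[\mu_o]E_h[\mu_o]<E_g[\mu_o]D_h[\mu_o]$. Next, integrating Lemma \ref{mixed} gives
$$
D_g[\mu_i]E_h[\mu_o]\leq E_g[\mu_i]D_h[\mu_o]+E_g[\mu_o]D_h[\mu_i].
$$
Since $E_h[\mu_i]\leq0$ by (\ref{Eh}), adding these inequalities we obtain
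$$
D_g[\mu]E_h[\mu]\leq D_g[\mu]E_h[\mu_o]\leq E_g[\mu]D_h[\mu]-E_g[\mu_i]D_h[\mu_i].
$$
The second inequality is strict if $\mu_o\neq0$, and the subtracted term is positive if $\mu_i\neq0$. This proves (\ref{goal}).
\end{proof}

\begin{theorem}\label{thmA}
Assume (\ref{range}), $2\leq a\leq4$ and $a+b+d>6$. Then $S=Z=[T_0,T_1]$, so the support of $\mu$ is a ball, a shell or a sphere.
\end{theorem}
\begin{proof}
Let $J$ be as in Proposition \ref{quotient}. By (\ref{Pprime}) we may use $P$ as a coordinate on $J$, and $du/dP=1-(U^\mu)'/P'$ is strictly decreasing. Thus
\begin{equation}\label{concA}
u\ \text{ is a strictly concave function of }P\text{ on }J.
\end{equation}
This excludes the sign pattern of Lemma \ref{signs}(i), so $Z$ is an interval. It also prevents $u$ from vanishing identically on $J$, so $S=Z$.
\end{proof}

\begin{remark}
For $a=4$ the function $P$ is affine in $t$, and (\ref{concA}) is immediate from Lemma \ref{convex}.
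\end{remark}

\section{Signed equilibrium measures and the density}\label{secD}
In this section we consider both problems and assume $T_0<T_1$, so that $K=\supp\mu$ is a ball or a shell. Then $U^\mu=P$ a.e.\ on $K$. We first express radial Riesz potentials through Abel integrals, a device going back to Copson \cite{Cop}.

Let $\nu$ be a finite radial measure with compact support and no atom at $0$. Define
$$
\Phi_\nu(\tau)=\int_{(\tau,\infty)}(v-\tau)^{\kappa-1}v^{1-m}d\tilde\nu(v),\qquad\tau>0.
$$
Put $\beta=\pi/\sin(\pi\kappa)$, and let $B=B(m-\kappa,\kappa)$ be the value of Euler's beta function.

\begin{lemma}\label{abel}
The first identity below holds for a.e.\ $t>0$, and the other two for all $t>0$:
\begin{gather}
U^\nu(t)=\frac1B\int_0^1y^{m-\kappa-1}(1-y)^{\kappa-1}\Phi_\nu(ty)\,dy,\label{ab1}\\
\int_0^t(t-v)^{-\kappa}v^{m-1}U^\nu(v)\,dv=\frac\beta B\int_0^t\tau^{m-\kappa-1}\Phi_\nu(\tau)\,d\tau,\label{ab2}\\
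\int_t^\infty(\tau-t)^{-\kappa}\Phi_\nu(\tau)\,d\tau=\beta\int_{(t,\infty)}v^{1-m}d\tilde\nu(v).\label{ab3}
\end{gather}
\end{lemma}
\begin{proof}
Euler's integral for $F(1-\kappa,m-\kappa;m;\cdot)$ turns (\ref{hyp}) into
$$
k_{-s}(t,v)=\frac{(tv)^{1-m}}{B}\int_0^{\min(t,v)}(t-\tau)^{\kappa-1}(v-\tau)^{\kappa-1}\tau^{m-\kappa-1}d\tau,\qquad t\neq v.
$$
Integration in $v$ gives (\ref{ab1}). The other identities follow from Tonelli's theorem and $\int_\tau^t(t-v)^{-\kappa}(v-\tau)^{\kappa-1}dv=\beta$.
\end{proof}

Let $\omega_T$ be the radial measure with
$$
d\tilde\omega_T(v)=\beta^{-1}(T-v)^{-\kappa}v^{m-1}dv,\qquad 0<v<T.
$$
Then $\Phi_{\omega_T}$ is the indicator function of $(0,T)$. So $\omega_T$ is the equilibrium measure of the ball $|x|^2\leq T$, normalized to have potential $1$ there. Its density is $A(T-|x|^2)^{-\kappa}$, with $A$ independent of $T$.

For $p>0$ put
$$
\ell_p=\frac{B}{B(m-\kappa+p/2,\kappa)},\qquad \nu_{p,T}=\ell_p\int_0^T\omega_\tau\,d(\tau^{p/2}).
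$$
The measure $\nu_{p,T}$ is positive and finite, and $\Phi_{\nu_{p,T}}(\tau)=\ell_p(T^{p/2}-\tau^{p/2})$ on $(0,T)$. By (\ref{ab1}),
\begin{equation}\label{power}
|x|^p=\ell_pT^{p/2}-U^{\nu_{p,T}}(x)\qquad\text{a.e.\ on }|x|^2\leq T.
\end{equation}
Thus, on a ball, a growing power is a constant minus the potential of a positive charge. This allows us to use balayage.

The next lemma will give the behavior at an edge.

\begin{lemma}\label{edge}
Let $\nu$ be as above, with $\supp\tilde\nu\subset[0,T]$. Let $0\leq T'<T$, and let $\varphi$ be $C^1$ on a neighborhood of $(T',T]$. Assume that $U^\nu=\varphi$ a.e.\ on $(T',T)$, and that $\varphi-U^\nu\geq c(t-T)$ for $t>T$ close to $T$. Then, for some $M>0$,
$$
\tilde\nu([T-\delta,T])=(M+o(1))\,\delta^{1-\kappa}\qquad\text{as }\delta\to0.
$$
If $\varphi$ is real analytic, then on $(T',T]$ the density of $\tilde\nu$ is $(T-t)^{-\kappa}$ times a real analytic function that is positive at $T$.
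\end{lemma}
\begin{proof}
Fix $t_0\in(T',T)$ and put $\varphi_1(v)=v^{m-1}\varphi(v)$. For $t>t_0$ define
$$
L(t)=\int_0^{t_0}(t-v)^{-\kappa}v^{m-1}U^\nu(v)\,dv+\int_{t_0}^t(t-v)^{-\kappa}\varphi_1(v)\,dv.
$$
Then $L$ is $C^1$. With $\chi=\varphi_1'-\varphi_1'(T)$, we have
$$
L'(t)=R(t)+\int_{t_0}^t(t-v)^{-\kappa}\chi(v)\,dv,
$$
where $R$ is smooth for $t>t_0$. Substituting $v=T-\delta y$, we find
$$
L'(T+\delta)-L'(T)=O(\delta)+\delta^{1-\kappa}\int_{-1}^{(T-t_0)/\delta}
\big[(1+y)^{-\kappa}-y^{-\kappa}\mathbf 1_{y>0}\big]\chi(T-\delta y)\,dy.
$$
The bracket is integrable on $(-1,\infty)$, and $\chi$ is continuous with $\chi(T)=0$. By dominated convergence,
\begin{equation}\label{small}
L'(T+\delta)-L'(T)=o(\delta^{1-\kappa}).
\end{equation}

For $t_0<t<T$, (\ref{ab2}) gives $\Phi_\nu(t)=(B/\beta)t^{1+\kappa-m}L'(t)$ a.e. In particular $L'(T)\geq0$. For $t\geq T$ the right-hand side of (\ref{ab2}) is constant. Hence
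$$
L(T+\delta)-L(T)=\int_T^{T+\delta}(T+\delta-v)^{-\kappa}v^{m-1}(\varphi-U^\nu)(v)\,dv\geq c\,\delta^{2-\kappa}.
$$
If $L'(T)=0$, this contradicts (\ref{small}). So $\Phi_\nu$ agrees a.e.\ with a continuous function on $(t_0,T]$ that is positive at $T$. Now (\ref{ab3}) reads
\begin{equation}\label{mass}
\beta\int_{(t,T]}v^{1-m}d\tilde\nu(v)=(T-t)^{1-\kappa}\int_0^1y^{-\kappa}\Phi_\nu\big(t+y(T-t)\big)\,dy,
\end{equation}
which proves the first claim.

If $\varphi$ is real analytic, then so is $L$, as one sees by substituting $v=t_0+y(t-t_0)$ in its second integral. The last integral in (\ref{mass}) is then real analytic on $(t_0,T]$. Differentiating (\ref{mass}) and letting $t_0\downarrow T'$ proves the second claim.
\end{proof}

\begin{theorem}\label{density}
Assume (\ref{range}), and suppose that $K$ is a ball or a shell.

(i) The minimizer is absolutely continuous, and its density is at most $c\,\dist(x,\partial K)^{-\alpha/2}$.

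(ii) Exclude Problem A with $d=1$ and $2<a\leq3$. For each boundary sphere of $K$ there is $M>0$ such that the mass of $\mu$ within distance $\delta$ of that sphere is $(M+o(1))\delta^{1-\alpha/2}$.

(iii) Suppose that $K$ is a shell, either in Problem B or in Problem A with $a=4$. Then the density is
$$
\big((T_1-|x|^2)(|x|^2-T_0)\big)^{-\alpha/2}\,\rho(|x|^2),
$$
where $\rho$ is real analytic and positive on $[T_0,T_1]$.
\end{theorem}
\begin{proof}
(i) Convolve (\ref{power}), for $T=4T_1$, with $\lambda$. This gives $P=C_0-U^\sigma$ a.e.\ on $K$, where $C_0$ is a constant and $\sigma$ is a finite positive measure ($\sigma=0$ if $a=2$). Hence $U^{\mu+\sigma}=C_0$ a.e.\ on $K$. A Riesz potential is the limit of its averages over small balls, so equality holds at every interior point of $K$.

Let $D$ be a closed ball in the interior of $K$, and let $\omega_D$ be its equilibrium measure with potential $1$. We use the Riesz balayage $\Bal(\cdot,D)$, see \cite[Chapter IV]{Land}. It is additive and positive, and it preserves potentials quasi-everywhere on $D$. Measures of finite energy on $D$ are determined by their potentials there. Therefore
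$$
\Bal(\mu,D)=C_0\,\omega_D-\Bal(\sigma,D).
$$
The right-hand side is the signed equilibrium measure of $D$ with potential $P$. Since $\mu|_D$ has finite energy, it is its own balayage. As in \cite[Corollary 6.11]{DOSW}, we conclude that
$$
\mu|_D\leq\Bal(\mu,D)\leq C_0\,\omega_D .
$$
Thus $\mu$ is absolutely continuous in the interior of $K$. The bound follows by letting $D$ increase to the largest balls inscribed in $K$.

It remains to see that $\mu(\partial K)=0$. This will follow from (ii). In the case excluded there, $\partial K$ consists of two points, and an atom would contradict $U^\mu=P$ a.e.\ on $K$.

(ii) In the cases considered, $P\in C^1(0,\infty)$. Indeed, $P$ is a power of $t$ in Problem B, it is constant if $a=2$, and otherwise (\ref{Pprime}) applies because $a>2$ and $a+d>4$. At the outer sphere the claim follows from Lemmas \ref{signs}(iii) and \ref{edge}.

Suppose $T_0>0$. On $(0,T_0)$ we have (\ref{concB}) or (\ref{concA}). By Lemma \ref{signs}(ii), the concave function in question is positive at points arbitrarily close to $T_0$. It therefore lies above a chord, and $u(t)\geq c(T_0-t)$ for $t<T_0$ close to $T_0$. Let $\nu$ be the Kelvin transform of $\mu$, so that $\tilde\nu$ is the image of $v^{-s/2}d\tilde\mu(v)$ under $v\mapsto1/v$. By the symmetry and homogeneity of $k_{-s}$,
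$$
U^\nu(t)=t^{-s/2}U^\mu(1/t).
$$
Lemma \ref{edge} applies to $\nu$ with $T=1/T_0$ and $\varphi(t)=t^{-s/2}P(1/t)$. This proves the claim at the inner sphere.

(iii) Here $P$ is real analytic on $(0,\infty)$. Lemma \ref{edge}, applied to $\mu$ and to its Kelvin transform, shows that $\rho$ is real analytic on $[T_0,T_1]$ and positive at both ends. For positivity inside we adapt an argument from \cite[Section 3.2]{DS}.

Suppose $\rho(t_*)=0$ with $T_0<t_*<T_1$. Then $\rho(v)=O((v-t_*)^2)$. In Problem A with $a=4$, the function $U^\mu=P$ is affine in $t$ near $t_*$, so its second difference with step $\delta$ at $t_*$ vanishes. By Lemma \ref{convex}, the charges with $|v-t_*|>\delta$ contribute at least $c\delta^2$ to this difference. The remaining charges contribute at least
$$
-2\int_{|v-t_*|\leq\delta}k_{-s}(t_*,v)\,d\tilde\mu(v)=o(\delta^2),
$$
because $k_{-s}(t_*,\cdot)$ is locally integrable. This is a contradiction. In Problem B the same argument applies to the constant function $t^{-p/2}U^\mu$, in the variable $\log t$.
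\end{proof}

\begin{remark}
For $d=1$ and $a=4$ in Problem B, Theorems \ref{thmB} and \ref{density}(iii) contain the main theorem of \cite{DS}.
\end{remark}

\section{Proof of the annulus conjecture}\label{secC}
We return to Problem A. It remains to distinguish balls from shells. As in \cite[Theorem 3.4]{DOSW}, the test is the sign at the origin of the signed equilibrium measure of the ball.

\begin{lemma}\label{a4}
Assume (\ref{range}) and $a=4$. If the support of $\mu$ is a ball, then $b\leq\bar b$.
\end{lemma}
\begin{proof}
After a dilation we may assume that $S=[0,1]$ and $U^\mu(t)=c(q+t)$ a.e.\ on $[0,1]$, where $q=\int v\,d\tilde\mu(v)$. Put $\ell=\ell_2=m/(m-\kappa)$. By (\ref{power}), the signed measure
$$
\eta=c\Big((q+\ell)\,\omega_1-\ell\int_0^1\omega_\tau\,d\tau\Big)
$$
has the same potential on the ball. By (\ref{ab2}) and (\ref{ab3}), $\mu=\eta$. Hence
$$
\frac{d\mu}{d\omega_1}=c\Big(q+\ell-\frac{\ell(1-t)}{1-\kappa}\Big)
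=c\Big(q-\frac{\ell\kappa}{1-\kappa}+\frac{\ell\,t}{1-\kappa}\Big).
$$
This increasing quotient must be nonnegative at $t=0$, so $q\geq\ell\kappa/(1-\kappa)$.

It follows that $\tilde\mu$ is a convex combination of the two probability measures with densities proportional to $t^{m-1}(1-t)^{-\kappa}$ and $t^{m}(1-t)^{-\kappa}$. The second has the larger mean, namely $(m+1)/(m+2-\kappa)$. Therefore
$$
\frac{m\kappa}{(m-\kappa)(1-\kappa)}\leq q\leq\frac{m+1}{m+2-\kappa}.
$$
Clearing denominators gives
$$
\big(m-(2m+1)\kappa\big)(m+1-\kappa)\geq0.
$$
Thus $\kappa\leq m/(2m+1)$, which is $b\leq\bar b$.
\end{proof}

\begin{lemma}\label{near}
Assume $2<a\leq4$ and $a+d>4$. If $b<b_*(a)$ is close enough to $b_*(a)$, then $0\notin\supp\mu$.
\end{lemma}
\begin{proof}
Let $W_*$, $I_*$ and $\mu_*$ be the kernel, the energy and the minimizer for $b=b_*(a)$. We first check that
\begin{equation}\label{strict}
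\int W_*\,d\mu_*>I_*(\mu_*).
\end{equation}
If $d\geq2$, then $b_*(a)$ satisfies (\ref{range}) and $\mu_*$ is carried by a sphere. Section \ref{secA} gives $Z=S$, so $0\notin Z$, which is (\ref{strict}). If $d=1$, Theorem \ref{known}(iv) shows that the difference of the two sides is $(a-4+2^{3-a})/(8a)$. This is positive for $a>3$.

Suppose that $b_n\uparrow b_*(a)$ and that the supports of the minimizers $\mu_n$ contain $0$. With obvious notation, $\int W_n\,d\mu_n=I_n(\mu_n)$. Formula (\ref{bstar}) shows that $b_*(a)\neq0$ for $a>2$. Since $(r^b-1)/b$ increases with $b$, we have $W_*\leq W_n+\varepsilon_n$ with constants $\varepsilon_n\to0$. Moreover
$$
I_n(\mu_n)\leq I_n(\mu_*)\to I_*(\mu_*),
$$
by dominated convergence. Hence
$$
\limsup_n I_*(\mu_n)\leq I_*(\mu_*),\qquad\limsup_n\int W_*\,d\mu_n\leq I_*(\mu_*).
$$
The kernel $W_*$ is lower semicontinuous, bounded below, and tends to infinity. So the second bound makes $(\mu_n)$ tight. By the first bound, any weak limit is a radial minimizer of $I_*$, and thus equals $\mu_*$. The second bound then contradicts (\ref{strict}).
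\end{proof}

We can now state the full result.

\begin{theorem}\label{main}
Let $d\geq1$, $2\leq a\leq4$ and $-d<b<2$. The support of the minimizer of (\ref{A}) is a ball, a shell or a sphere. Moreover:

(i) It is a sphere if and only if $b\geq b_*(a)$.

(ii) It is a ball if $a+b+d\leq6$ and $b<4-d$.

(iii) If $a>2$ and $a+d>4$, it is a shell for all $b<b_*(a)$ close enough to $b_*(a)$. For the other values of $a$, it is never a shell.

(iv) If $a=4$, it is a ball for $b\leq\bar b$, and it is a shell for
$$
\frac{2+2d-d^2}{d+1}<b<\frac{2+3d-d^2}{d+1}=b_*(4).
$$
\end{theorem}
\begin{proof}
For $b\leq2-d$ the support is a ball, and for $4-d\leq b<2$ it is a sphere. Both facts follow from Theorem \ref{known}(ii), since $b_*(a)\leq4-d$. The remaining values of $b$ form the range (\ref{range}), which is covered by Theorems \ref{thmball} and \ref{thmA}. This proves the first assertion and (ii).

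Item (i) is Theorem \ref{known}(ii) for $d\geq2$, and it follows from Lemma \ref{signs}(iv) for $d=1$. The first part of (iii) follows from (i) and Lemma \ref{near}. If $a=2$ or $a+d\leq4$, then every $b<\min(2,4-d)$ satisfies the condition in (ii), which gives the second part.

In (iv), the ball is given by Theorem \ref{known}(ii). For $\bar b<b<b_*(4)$, Lemma \ref{a4} excludes a ball and (i) excludes a sphere. The support is therefore a shell.
\end{proof}

\begin{remark}
Let $d\geq2$. Theorems \ref{main} and \ref{density} show that the minimizer has an unbounded density for $2-d<b<b_*(a)$. The density is bounded for $b\leq2-d$ by \cite[Proposition 2.1]{Shu}, and the minimizer is singular for $b\geq b_*(a)$. So these are the two transition points, as suggested in \cite[Remark (e) after Theorem 2]{FM}.
\end{remark}

\begin{remark}
For $2<a<4$ and $a+d>4$, Theorem \ref{main} places the passage from ball to shell in the interval $6-a-d\leq b<b_*(a)$. We expect it to happen only once. A proof would require control of the dependence on $b$ of the signed equilibrium measure of the ball, which is not explicit for these values of $a$.
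\end{remark}

\end{document}
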